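\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gr}[1]{\Z^{#1}_\infty}
\newcommand{\emb}{\mathsf{emb}}
\newcommand{\embB}{\mathsf{emb}_{\mathsf{B}}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\med}{\mathsf{med}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Borel embeddings into grids]{Borel embeddings into grids:\\ a constant factor is necessary, and $3+o(1)$ is sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

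\begin{document}

\begin{abstract}
Suppose that every finite subgraph of a Borel graph $G$ embeds into the $d$-dimensional grid with diagonals. We prove that $G$ has a Borel embedding into the Schreier graph of a free Borel action of $\Z^n$ with $n=\min\{4d+1,\,3d+O(\log d)\}$. The previous bound, due to Bernshteyn and Yu, was about $10^7d$. We also prove that $n=(1+o(1))d$ cannot be achieved, even when all components of $G$ are $d$-dimensional grids with diagonals.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of extra dimensions needed to embed a graph into a grid when the embedding has to be Borel. Graphs are simple and undirected, and distances may be infinite. We write $\|\cdot\|$ for the $\infty$-norm and use it to measure distances in $\Z^d$ and $\R^d$. The \emph{grid with diagonals} $\gr{d}$ is the graph on $\Z^d$ in which $x$ and $y$ are adjacent when $\|x-y\|=1$. An \emph{embedding} of one graph into another is an injective map taking edges to edges. The \emph{embedding dimension} $\emb(G)$ is the least $d$ such that all finite subgraphs of $G$ embed into $\gr{d}$.

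If $\emb(G)\leq d$, then balls of radius $r$ in the graph metric $\dist_G$ have at most $(2r+1)^d$ vertices. In the other direction, Krauthgamer and Lee \cite{KL} proved that if these balls have at most $(r+1)^\rho$ vertices for all $r$, where $\rho\geq2$, then $\emb(G)=O(\rho\log\rho)$. Thus $\emb(G)$ is finite exactly when $G$ has polynomial growth.

A graph is \emph{Borel} if its vertices form a standard Borel space and its adjacency relation is Borel; see \cite{Kechris,KST} for background. The following notion is due to Bernshteyn and Yu \cite{BY2}.

\begin{defn}[Borel embedding dimension]
A \emph{Borel $\gr{n}$-graph} is obtained from a free Borel action of $\Z^n$ by joining each point $x$ to the points $k+x$ with $\|k\|=1$. The \emph{Borel embedding dimension} $\embB(G)$ of a Borel graph $G$ is the least $n$ for which there is a Borel embedding of $G$ into some Borel $\gr{n}$-graph.
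\end{defn}

Bernshteyn and Yu first extended the Krauthgamer--Lee bound to $\embB(G)$ \cite{BY1}, and then compared the two dimensions directly:

\begin{theo}[{Bernshteyn--Yu \cite[Theorem 1.8]{BY2}}]\label{theo:BY}
For some absolute constant $C$, every Borel graph $G$ of polynomial growth satisfies $\embB(G)\leq C\,\emb(G)$.
\end{theo}

Their proof yields $C\approx10^7$. They also point out that $\embB(G)>\emb(G)=1$ for an undirectable Borel forest of lines. The hyperfiniteness results of \cite{BY1} have since been extended to some graphs of intermediate growth \cite{GMRS}, but we know of no later improvement to either of these two bounds. In particular, even the inequality $\embB(G)\leq\emb(G)+1$ had not been ruled out. We improve the bounds on both sides.

\begin{theo}[Main result: upper bound]\label{theo:upper}
If $G$ is a Borel graph with $\emb(G)=d$, where $1\leq d<\infty$, then
\[
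\embB(G)\,\leq\,\min\big\{4d+1,\ \ 3d+\lceil\log_2(d+1)\rceil+7\big\}.
\]
\end{theo}

So Theorem~\ref{theo:BY} holds with $C=5$, and with $C=3+o(1)$ as $\emb(G)\to\infty$. Our second result shows that a constant factor is lost in every dimension.

\begin{theo}[Main result: lower bound]\label{theo:lower}
There is an absolute constant $\gamma>0$ such that for each $d\geq1$, some Borel graph $G_d$ with all components isomorphic to $\gr{d}$ satisfies
\[
\emb(G_d)=d\qquad\text{and}\qquad\embB(G_d)>(1+\gamma)d.
\]
\end{theo}

These theorems do not determine the optimal asymptotic constant. They place it in the interval $(1,3]$, and the value of $\gamma$ given by our proof is very small.

We now outline the proofs. The components of $G_d$ have no preferred direction, and this forces a Borel embedding of $G_d$ to shrink large distances. Theorem~\ref{theo:lower} holds because an embedding of $\gr{d}$ into $\gr{n}$ cannot do so when $n\leq(1+\gamma)d$. For Theorem~\ref{theo:upper} we show that, conversely, any way of shrinking $\Z^d$ can be turned into Borel embeddings.

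\begin{defn}[Foldings]
An \emph{$(m,N)$-folding} of $\Z^d$ is a $1$-Lipschitz map $\Sigma\colon\Z^d\to\Z^m$ that is at most $N$-to-$1$ and satisfies $\|\Sigma(x)-\Sigma(y)\|\leq L\|x-y\|^\alpha$ for some constants $L$ and $0<\alpha<1$.
\end{defn}

Write $u\sim_Gv$ if $u$ and $v$ lie in the same component of $G$. A \emph{cocycle} is a map $\delta\colon{\sim_G}\to\Z^n$ with $\delta(u,v)+\delta(v,w)=\delta(u,w)$ whenever $u\sim_Gv\sim_Gw$.

\begin{lemma}[Key lemma]\label{lemma:key}
Suppose that $\Z^d$ has an $(m,N)$-folding, and let $G$ be a Borel graph with $\emb(G)\leq d$. Then there is a Borel cocycle $\delta\colon{\sim_G}\to\Z^{2m+1}$ such that $\|\delta(u,v)\|\leq1$ for every edge $uv$, and for each $u$ at most $N$ vertices $v$ satisfy $\delta(u,v)=0$.
\end{lemma}

\begin{lemma}[Folding lemma]\label{lemma:fold}
For every $d\geq1$, $\Z^d$ has a $(2d,1)$-folding and a $(d+3,\,(d+1)2^d)$-folding.
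\end{lemma}

In Lemma~\ref{lemma:key}, two groups of $m$ coordinates take turns holding folded local embeddings. This idea comes from \cite[Lemma 1.11]{BY2}, where it is used at a single scale, and it is reminiscent of Klee's trick in topology \cite{Klee}. In \cite{BY2}, distant vertices are separated by about $10^7d$ further coordinates. Here the same $2m+1$ coordinates work at all scales. We still use the coarse embedding theorem of \cite{BY1}, but only to select a family of nested sets, so its dimension does not enter our bound. The Lov\'asz Local Lemma, a standard tool in this subject since \cite{KL}, appears in the proofs of both lemmas.

Theorem~\ref{theo:upper} is derived from the two lemmas in \S\ref{sec:derive}, and the lemmas are proved in \S\S\ref{sec:key} and \ref{sec:fold}. The proof of Theorem~\ref{theo:lower}, in \S\ref{sec:lower}, is independent of those sections. We close with some remarks in \S\ref{sec:remarks}.

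\section{Proof of Theorem~\ref{theo:upper} assuming Lemmas~\ref{lemma:key} and \ref{lemma:fold}}\label{sec:derive}

Cocycles give rise to embeddings by the following fact, stated in the form used in \cite[proof of Proposition 4.1]{BY2}.

\begin{theo}[{Bernshteyn--Yu \cite[Theorem 4.5]{BY1}}]\label{theo:cocycle}
Let $G$ be a locally finite Borel graph and let $\delta\colon{\sim_G}\to\Z^n$ be a Borel cocycle with $\delta(u,v)\neq0$ for $u\neq v$. Then there are a free Borel action of $\Z^n$ on a standard Borel space $Y$ and a Borel map $f\colon V(G)\to Y$ such that $f(v)=\delta(u,v)+f(u)$ whenever $u\sim_Gv$, and distinct components of $G$ are sent to distinct orbits.
\end{theo}

Let $\emb(G)=d$, take an $(m,N)$-folding of $\Z^d$, and let $\delta$ be given by Lemma~\ref{lemma:key}. The condition $\delta(u,v)=0$ defines a Borel equivalence relation whose classes have size at most $N$. Number each class starting from $0$, according to a Borel linear order on $V(G)$, and let $\lambda(v)\in\{0,1\}^{\lceil\log_2N\rceil}$ be the binary expansion of the number of $v$. The cocycle
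\[
(u,v)\,\mapsto\,\big(\delta(u,v),\ \lambda(v)-\lambda(u)\big)
\]
has norm at most $1$ on edges and vanishes only on the diagonal. By Theorem~\ref{theo:cocycle},
\begin{equation}\label{eq:general}
\embB(G)\,\leq\,2m+1+\lceil\log_2N\rceil.
\end{equation}
The two foldings from Lemma~\ref{lemma:fold} now give the two bounds in Theorem~\ref{theo:upper}.

\section{Proof of Lemma~\ref{lemma:key}}\label{sec:key}

Throughout this section we fix $G$ and an $(m,N)$-folding $\Sigma$ of $\Z^d$ with exponent $\alpha$. The median of three numbers is denoted by $\med$. The \emph{oscillation} of a map on a set is the diameter of the image of that set. By the Luzin--Novikov theorem \cite[Theorem 18.10]{Kechris}, we may quantify over components of $G$ and choose from countable sets of options in a Borel way.

\subsection{Scales, centers, and cores}

We need the following consequence of \cite[Theorem 5.7]{BY1}; see also \cite[Theorem 2.1]{BY2}.

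\begin{theo}[Bernshteyn--Yu]\label{theo:coarse}
Let $G$ be a Borel graph of polynomial growth and let $0<\epsilon<1/2$. There are $n_0$, $R_0\in\N$ and a $1$-Lipschitz Borel map $f$ from $G$ to a Borel $\gr{n_0}$-graph $H$ such that $\dist_H(f(u),f(v))\geq\dist_G(u,v)^{1-\epsilon}$ whenever $\dist_G(u,v)\geq R_0$.
\end{theo}

Apply this with $\epsilon<1-\alpha$. Set $\varrho(u,v):=\dist_H(f(u),f(v))$ if $u\sim_Gv$, and $\varrho(u,v):=\infty$ otherwise. Then $\varrho$ is a Borel pseudometric with $\varrho\leq\dist_G$, and its closed balls $D(v,r)$ are finite. For the rest of this section, distances between vertices refer to $\varrho$.

Let $S$ be a finite subset of a component. By embedding a finite subgraph that contains a geodesic between each two points of $S$, we obtain an injection $\phi\colon S\to\Z^d$ that is $1$-Lipschitz with respect to $\dist_G$. Any translate of such a composition $\Sigma\circ\phi$ is called a \emph{chart} on $S$. Charts are at most $N$-to-$1$. Let $\beta:=\alpha/(1-\epsilon)<1$. By Theorem~\ref{theo:coarse}, there is a constant $L_0>0$ such that, for all $r\geq1$, every chart has oscillation at most $a(r):=\lceil L_0r^\beta\rceil$ on sets of diameter at most $18r$.

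Put $r_0=a_0=1$. Since $a(r)\to\infty$ and $a(r)/r\to0$, we can choose integers $r_j$, $j\geq1$, so that the numbers $a_j:=a(r_j)$ satisfy
\begin{equation}\label{eq:scales}
r_j\geq200\,a_j\,r_{j-1}\qquad\text{and}\qquad a_j\geq3N^2\,2000^m\,(28a_{j-1}+1)^{2m+1}.
\end{equation}
In particular, $a_j>14a_{j-1}$.

The next lemma provides a version of the toast structures of \cite{CM,GJKS}. The invariant choice of a color in its proof is a device going back to Boykin and Jackson \cite{BJ}.

\begin{lemma}\label{lemma:centers}
There are Borel sets $C_j\subseteq V(G)$, $j\geq1$, such that distinct points of $C_j$ are more than $30r_j$ apart, and every finite subset of a component lies in $D(c,r_j)$ for some $j$ and some $c\in C_j$.
\end{lemma}

\begin{proof}
Locally finite Borel graphs have Borel maximal independent sets, and those of maximum degree $\Delta$ have Borel proper $(\Delta+1)$-colorings \cite[\S4]{KST}. Let $Y_j$ be a maximal Borel set of points at pairwise distances greater than $r_j/2$. A cube of side $60r_j$ in $\R^{n_0}$ is covered by $120^{n_0}$ cubes of side $r_j/2$, so each ball of radius $30r_j$ contains at most $120^{n_0}$ points of $Y_j$. Hence $Y_j$ is a union of Borel sets $Y_{j,k}$, $k<120^{n_0}$, in each of which distinct points are more than $30r_j$ apart. Let $k(v)$ be the least $k$ such that
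\[
\liminf_{j\to\infty}\ \varrho(v,Y_{j,k})/r_j\,\leq\,1/2.
\]
It exists by the pigeonhole principle, and it is constant on components because $r_j\to\infty$. The sets $C_j:=\{c:c\in Y_{j,k(c)}\}$ are as required.
\end{proof}

Points of $C_j$ are \emph{centers of level $j$}. A vertex lying in several sets $C_j$ is treated as a separate center at each of these levels. The \emph{collar} of $c\in C_j$ is $M_c:=D(c,9r_j)$, and its \emph{halo} is $D(c,11r_j)$. Fix, in a Borel way, a chart $\sigma_c$ on $M_c$ with $\sigma_c(c)=0$.

Let $E_j$ be the smallest equivalence relation on $V(G)$ for which each halo of level at most $j$ lies in a single class; thus $E_0$ is equality. The $E_j$-classes have diameter at most $24r_j$. Indeed, by induction, the $E_{j-1}$-saturation of the halo of $c\in C_j$ lies in $D(c,12r_j)$. These saturations are therefore disjoint, and they are the only $E_j$-classes that may fail to be $E_{j-1}$-classes.

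For $c\in C_j$, let $K_c$ and $U_c$ be the $E_{j-1}$-saturations of $D(c,r_j)$ and $D(c,5r_j)$, respectively. We call $K_c$ the \emph{core} of $c$. Note that $K_c\subseteq D(c,2r_j)$ and $U_c\subseteq D(c,6r_j)$.

\subsection{Tame maps}

A map $F\colon I\to\Z^k$, where $I\subseteq V(G)$, is \emph{$j$-tame} if its oscillation is at most $1$ on every edge contained in $I$, and at most $a_i$ on every collar of level $i\leq j$ contained in $I$. Charts are $j$-tame for all $j$. Tameness can be checked coordinatewise. For functions to $\Z$, it is preserved by negation, by adding constants, and by $\max$, $\min$, and $\med$. Edges and collars of level less than $j$ have diameter at most $18r_{j-1}$, so \eqref{eq:scales} gives:
\begin{enumerate}[label=(T)]
\item\label{item:slow} A real function $\psi$ that is $(7a_j/r_j)$-Lipschitz with respect to $\varrho$ has oscillation less than $1$ on every edge and every collar of level less than $j$. Hence $\lfloor\psi\rfloor$ is $(j-1)$-tame.
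\end{enumerate}

The following functions will bound the displacement caused by the centers of level at most $j$. Set $\mu_0:=0$ and
\[
\mu_j(v):=\max\Big\{\mu_{j-1}(v),\ \big\lfloor7a_j\,\med\big(0,\ 10-\varrho(v,C_j)/r_j,\ 1\big)\big\rfloor\Big\}.
\]
By induction on $j$, they have these properties:
\begin{enumerate}[label=(M\arabic*)]
\item\label{item:M1} $0\leq\mu_j\leq7a_j$, and $\mu_j=7a_j$ on the collars of level $j$;
\item\label{item:M2} $\mu_j$ is $j$-tame;
\item\label{item:M3} $\mu_j$ vanishes at both ends of every edge that joins two different $E_j$-classes.
\end{enumerate}
Here \ref{item:M2} follows from \ref{item:M1} and \ref{item:slow}. For \ref{item:M3}, note that if $\mu_j(v)>0$, then $\varrho(v,c)<10r_i$ for some $i\leq j$ and $c\in C_i$, so $v$ and all its neighbors lie in the halo of $c$.

\subsection{Handling one level}

We write a map $F\colon I\to\Z^{2m+1}$ as $F=(A,B,h)$, where $A$, $B\colon I\to\Z^m$ and $h\colon I\to\Z$. We call $F$ \emph{admissible} if at least one of $A$, $B$ is at most $N$-to-$1$.

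We use the Lov\'asz Local Lemma in the following form \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $q$, is determined by a set of independent random variables, and shares variables with at most $\Delta$ of the events, itself included. If $3q\Delta\leq1$, then some outcome avoids all the events.

\begin{lemma}\label{lemma:split}
Let $j\geq1$, let $I$ be a finite $E_j$-invariant set, and let $F\colon I\to\Z^{2m+1}$ be admissible and $j$-tame. Partition $I$ into the sets $K_c$ and $U_c\setminus K_c$, for $c\in C_j\cap I$, and one more part consisting of all remaining vertices. There is a $(j-1)$-tame map $F'\colon I\to\Z^{2m+1}$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:s1} $\|F'-F\|\leq6a_j$ everywhere, and $F'=F$ outside the collars of level $j$;
\item\label{item:s2} the restriction of $F'$ to each part is admissible;
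\item\label{item:s3} $F'-(\sigma_c,\sigma_c,\mu_{j-1})$ is constant on $K_c$ for each $c\in C_j\cap I$;
\item\label{item:s4} $\|F'(u)-F'(v)\|>\mu_{j-1}(u)+\mu_{j-1}(v)$ whenever $u$ and $v$ lie in different parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a_j$, $r=r_j$, and $\mu=\mu_{j-1}$; then $2\mu<a$. The statement is symmetric in $A$ and $B$, so assume that $A$ is at most $N$-to-$1$. For each $c\in C_j\cap I$ and each of the $2m+1$ coordinates, we use a separate random variable $\xi$, uniform on $\{1,\ldots,a\}$. All these variables are independent. Put $F':=F$ outside the collars of level $j$. We define $F'=(A',B',h')$ on $M_c$ in terms of $t(v):=\varrho(c,v)/r$.

\smallskip\noindent\emph{Step 1: the maps $A'$ and $B'$.}
Let $f$ be a coordinate of $A$ or $B$, and let $g$ be the corresponding coordinate of $\sigma_c$. Put $\tau:=3$ in the case of $A$ and $\tau:=7$ in the case of $B$. With $\kappa:=f(c)+\xi$ and $s:=\lfloor2a|t-\tau|\rfloor$, replace $f$ by
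\[
f':=\begin{cases}
\med(\kappa-s,\ f,\ \kappa+s)&\text{where }t\geq\tau,\\
\med(\kappa-s,\ \kappa+g,\ \kappa+s)&\text{where }t<\tau.
\end{cases}
\]
On $M_c$ we have $|f-\kappa|\leq2a$ and $|g|\leq a$. Hence $|f'-f|\leq3a$, and
\[
f'=f\ \text{ where }t\geq\tau+1,\qquad f'=\kappa+g\ \text{ where }t\leq\tau-1.
\]
Both formulas for $f'$ define $(j-1)$-tame functions. If an edge or a collar of lower level meets both $\{t\geq\tau\}$ and $\{t<\tau\}$, then $s=0$ on it by \ref{item:slow}, so $f'$ is constant there. Thus $f'$ is $(j-1)$-tame on $M_c$.

Observe that $A'=A$ outside the sets $U_c$, that $B'-\sigma_c$ is constant on $U_c$, and that $A'-\sigma_c$ is constant on $K_c$. In particular, \ref{item:s2} holds.

\smallskip\noindent\emph{Step 2: the function $h'$.}
Let $\eta:=h(c)+2a+\xi$, so that $h+a<\eta\leq h+4a$ on $M_c$. Define
\[
h':=\begin{cases}
\max\big\{h,\ \eta-\max\{\mu,\lfloor4a(t-7)\rfloor\}\big\}&\text{on }M_c\setminus U_c,\\
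\eta+\med\big(1+\mu,\ \lfloor a(4-t)\rfloor,\ a-\mu\big)&\text{on }U_c\setminus K_c,\\
\eta+a+1+\mu&\text{on }K_c.
\end{cases}
\]
Then $0\leq h'-h\leq6a$, and $h'=h$ where $t\geq8$. So \ref{item:s1} and \ref{item:s3} hold.

Each of the three formulas is $(j-1)$-tame, and a collar of lower level cannot meet two different parts. An edge leaving $U_c$ has $4\leq t\leq7$ at both ends, and $\mu=0$ there by \ref{item:M3}. Hence $h'$ takes the values $\eta+1$ and $\eta$ on it. Likewise, an edge leaving $K_c$ has $t\leq3$ and $\mu=0$ at both ends, and $h'$ takes the values $\eta+a+1$ and $\eta+a$ on it. Finally, an edge or a collar of lower level that meets both $M_c$ and its complement lies in $\{8\leq t\leq10\}$, where $F'=F$. Therefore $F'$ is $(j-1)$-tame on $I$.

On $M_c\setminus U_c$, $U_c\setminus K_c$, and $K_c$, the interval $[h'-\mu,h'+\mu]$ lies in, respectively,
\[
(-\infty,\eta],\qquad[\eta+1,\eta+a],\qquad[\eta+a+1,\infty).
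\]
This gives \ref{item:s4} when $u$ and $v$ belong to the same collar of level $j$.

\smallskip\noindent\emph{Step 3: choosing the random variables.}
By symmetry between $u$ and $v$, it remains to ensure \ref{item:s4} when $u\in U_c$ and $v\notin M_c$ for some $c\in C_j\cap I$. For such a pair, $F'(u)$ and $F'(v)$ are independent. Call the pair \emph{bad} if $\|F'(u)-F'(v)\|\leq14a_{j-1}$. By \ref{item:M1}, it suffices to avoid bad pairs.

Partition $\Z^m$ into translates of $\{1,\ldots,a\}^m$. For each such cube $Q$, let $X_Q$ be the set of $u\in\bigcup_cU_c$ with $A(u)\in Q$, and let $\mathcal{B}_Q$ be the event that there is a bad pair $(u,v)$ with $u\in X_Q$.

Fix $u\in U_c$. The $m+1$ coordinates of $(B'(u),h'(u))$ are each uniform on a set of size $a$. The coordinate $A'_i(u)$ equals either $A_i(u)$ or $\kappa$ plus one of three deterministic numbers, so $\P[A_i'(u)=y]\leq\mathbf{1}[A_i(u)=y]+3/a$ for all $y$. All $2m+1$ coordinates are independent. As $A$ is at most $N$-to-$1$, every $p\in\Z^{2m+1}$ satisfies
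\begin{equation}\label{eq:spread}
\sum_{u\in X_Q}\P[F'(u)=p]\ \leq\ \frac{N}{a^{m+1}}\sum_{x\in Q}\ \prod_{i=1}^m\Big(\mathbf{1}[x_i=p_i]+\frac3a\Big)\ \leq\ \frac{4^mN}{a^{m+1}}.
\end{equation}
Since $\|A'-A\|\leq3a$, a vertex $v$ can form a bad pair with some $u\in X_Q$ only if $A(v)$ is within $7a$ of $Q$. There are at most $N(15a)^m$ such vertices. For each of them, condition on $F'(v)$ and sum \eqref{eq:spread} over the points $p$ within $14a_{j-1}$ of $F'(v)$. We obtain
\[
\P[\mathcal{B}_Q]\ \leq\ N^2\,60^m\,(28a_{j-1}+1)^{2m+1}/a.
\]
The event $\mathcal{B}_Q$ is determined by the variables of the centers $c$ for which $A(c)$ is within $8a$ of $Q$. It therefore shares variables with at most $33^m$ of these events. By \eqref{eq:scales} and the Local Lemma, some outcome has no bad pairs.
\end{proof}

\subsection{Constructing the cocycle}

We now define maps $F_c\colon K_c\to\Z^{2m+1}$ by recursion on the level of $c$. Suppose that this has been done for the levels up to $j$. A \emph{$j$-correction} of a map $F\colon I\to\Z^{2m+1}$, where $I$ is a finite $E_j$-invariant set, is a map $F^*\colon I\to\Z^{2m+1}$ such that:
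\begin{enumerate}[label=(C\arabic*)]
\item\label{item:C1} $F^*$ is at most $N$-to-$1$ and has oscillation at most $1$ on every edge in $I$;
\item\label{item:C2} $\|F^*(v)-F(v)\|\leq\mu_j(v)$ for all $v\in I$;
\item\label{item:C3} $F^*-F_c$ is constant on $K_c$ for every center $c\in I$ of level at most $j$.
\end{enumerate}
Along with the recursion we prove:
\begin{equation}\label{eq:claim}
\text{\emph{every admissible $j$-tame map on a finite $E_j$-invariant set has a $j$-correction.}}
\end{equation}
For $j=0$, take $F^*=F$. Let $j\geq1$ and assume \eqref{eq:claim} for $j-1$. For each $c\in C_j$, the map $(\sigma_c,\sigma_c,\mu_{j-1})$ on $K_c$ is admissible and $(j-1)$-tame. Let $F_c$ be one of its $(j-1)$-corrections, chosen in a Borel way.

To prove \eqref{eq:claim} for $j$, apply Lemma~\ref{lemma:split} to the given map $F$. The parts in that lemma are $E_{j-1}$-invariant. On each part, let $F^*$ be a $(j-1)$-correction of $F'$, which exists by \ref{item:s2} and the inductive hypothesis. On a core $K_c$ of level $j$, take this correction to be a translate of $F_c$, as \ref{item:s3} allows.

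By \ref{item:s4}, different parts have disjoint images under $F^*$, so $F^*$ is at most $N$-to-$1$. On an edge between two parts, $F^*=F'$ by \ref{item:M3}. This gives \ref{item:C1}. On the collars of level $j$ we have $\|F^*-F\|\leq6a_j+\mu_{j-1}\leq7a_j=\mu_j$, and elsewhere $\|F^*-F\|\leq\mu_{j-1}\leq\mu_j$. This gives \ref{item:C2}. Property \ref{item:C3} holds at level $j$ by construction, and at lower levels because each core of lower level lies in a single part. The recursion is complete.

If the cores of two different centers $c$, $c'$ intersect, then their levels differ, say $c'$ has the lower level. In that case $K_{c'}\subseteq K_c$, and $F_c-F_{c'}$ is constant on $K_{c'}$ by \ref{item:C3}. By Lemma~\ref{lemma:centers}, every finite subset of a component lies in a core. Hence
\[
\delta(u,v):=F_c(v)-F_c(u),\qquad\text{where $c$ is any center with $u$, $v\in K_c$,}
\]
is a well-defined Borel cocycle. Both properties required in Lemma~\ref{lemma:key} can be checked on finite sets, and so they follow from \ref{item:C1}. \qed

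\section{Proof of Lemma~\ref{lemma:fold}}\label{sec:fold}

The discrete Hilbert curve is an injective path $\chi\colon\N\to\N^2$ that starts at the origin and maps each interval $[k4^i,(k+1)4^i)$ onto a square with $2^i$ points on a side. It follows that $\|\chi(s)-\chi(t)\|=O(|s-t|^{1/2})$. Extend it to $\Z$ by $\chi(-1-t):=(-1,-1)-\chi(t)$. Applying $\chi$ in each coordinate gives a $(2d,1)$-folding of $\Z^d$.

For $d=1$, adding two zero coordinates also gives the second folding. From now on, assume $d\geq2$.

\subsection{Snowflakes and random fields}

At large scales our folding is a snowflake embedding.

\begin{theo}[{David--Toro \cite[Corollary 2.19 and Remark 2.25]{DT}; see also \cite[Theorem 5.1]{DPT}}]
For every $d\geq2$ there are $0<\alpha<1$ and $g_0\colon\R^d\to\R^{d+1}$ such that $\|g_0(x)-g_0(y)\|/\|x-y\|^\alpha$ is bounded between two positive constants for $x\neq y$.
\end{theo}

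The multilinear interpolation of $g_0|_{\Z^d}$ is Lipschitz and stays within bounded distance of $g_0$. Scaling it down, we obtain a $1$-Lipschitz map $g\colon\R^d\to\R^{d+1}$ and a constant $L$ with
\begin{equation}\label{eq:snow}
L^{-1}\|x-y\|^\alpha-L\ \leq\ \|g(x)-g(y)\|\ \leq\ L\|x-y\|^\alpha+L.
\end{equation}

For an integer $s\geq1$, an \emph{$s$-field} is the random function $W\colon\Z^d\to[0,1]$ obtained by multilinear interpolation of independent uniform $[0,1]$ variables placed at the points of $s\Z^d$. It is $(d/s)$-Lipschitz. The value $W(x)$ is a convex combination of the at most $2^d$ variables at distance less than $s$ from $x$. One of the coefficients is at least $2^{-d}$, so $W(x)$ has density at most $2^d$.

Below we apply the Local Lemma to infinitely many events at once. They are open subsets of a product of copies of $[0,1]$, so this is justified by compactness.

\begin{lemma}\label{lemma:thin}
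For every $N$ there is a positive integer $R(d,N)$ with the following property. If $f$ is an at most $N$-to-$1$ map defined on $\Z^d$, then there is a bounded $1$-Lipschitz function $\ell\colon\Z^d\to\Z$ such that every fiber of $(f,\ell)$ is covered by $d+1$ balls of radius $R(d,N)$ in $\Z^d$.
\end{lemma}

\begin{proof}
Let $W$ be an $s$-field and put $\ell:=\lfloor sW/d\rfloor$. Consider the sets $X$ that consist of $d+2$ points of one fiber of $f$ at pairwise distances at least $2s$. Let $\mathcal{B}_X$ be the event that $W$ has oscillation less than $d/s$ on $X$. The values of $W$ on $X$ are independent, so $\P[\mathcal{B}_X]\leq(2^{d+1}d/s)^{d+1}$. Each variable affects at most $(2s)^d$ points, and each point lies in at most $N^{d+1}$ sets $X$. Hence $\mathcal{B}_X$ shares variables with at most $(d+2)2^d(2s)^dN^{d+1}$ events.

If $s$ is large in terms of $d$ and $N$, the Local Lemma gives an outcome in which $\ell$ is constant on none of the sets $X$. Then a maximal subset of a fiber of $(f,\ell)$ with pairwise distances at least $2s$ has at most $d+1$ points. Take $R(d,N):=2s$.
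\end{proof}

\subsection{Constructing the second folding}

Let $R:=R(d,(d+1)4^d)$. Let $s>8dR$ be an integer, large in terms of $d$ alone, and put $\epsilon:=2d/s$. Thus $4\epsilon R<1$. An integer $p\geq s$ will be chosen shortly. Let $z(t):=\dist(t,2p\Z)$ and $Z(x):=(z(x_1),\ldots,z(x_d),0)$. Take independent $s$-fields $W_1$, \ldots, $W_d$, and define $\Phi\colon\Z^d\to\R^{d+1}$ by
\[
\Phi(x):=(1-\epsilon)Z(x)+\frac{\epsilon p}{2}\,g(x/p)+\big(W_1(x),\ldots,W_d(x),0\big).
\]
Each of the last two terms is $(\epsilon/2)$-Lipschitz. Hence $\Phi$ is $1$-Lipschitz and $\theta:=\Phi-Z$ is $2\epsilon$-Lipschitz. Rounding coordinatewise, we get a $1$-Lipschitz map
\[
f:=\lfloor\Phi\rfloor=Z+\lfloor\theta\rfloor\colon\ \Z^d\to\Z^{d+1}.
\]

\smallskip\noindent\emph{Step 1: choosing $p$.}
The sets $pk+\{0,\ldots,p-1\}^d$, $k\in\Z^d$, will be called \emph{cells}. The map $Z$ is isometric on each cell. So if $x$ and $y$ lie in one cell and $f(x)=f(y)$, then $(1-2\epsilon)\|x-y\|<1$, and therefore $\|x-y\|\leq1$. It follows that a fiber of $f$ has at most $2^d$ points in each cell.

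For arbitrary $x$, $y$ with $f(x)=f(y)$, we have $\frac{\epsilon p}{2}\|g(x/p)-g(y/p)\|\leq p+2\leq3p$. By \eqref{eq:snow}, $\|x-y\|/p$ is then bounded in terms of $d$ and $s$. Consequently $f$ is at most $N_1$-to-$1$, where $N_1$ depends on neither $p$ nor the fields. Fix $p\geq s$ with $p>2R(d,N_1)$.

\smallskip\noindent\emph{Step 2: choosing the fields.}
For $x\in\Z^d$, let
\[
J(x):=\{i\leq d:\dist(x_i,p\Z)\leq R\},\qquad J'(x):=\{i\leq d:\dist(\theta_i(x),\Z)<3\epsilon R\}.
\]
We claim that the fields can be chosen so that $|J(x)|+|J'(x)|\leq d$ for all $x$. In the following estimates, the implied constants depend only on $d$.

For a fixed $x$, the events $i\in J'(x)$ are independent, and each has probability $O(1/s)$. Since $p\geq s$, a box $sk+\{0,\ldots,s-1\}^d$ contains $O(s^{d-j})$ points $x$ with $|J(x)|=j$. The probability that the desired inequality fails somewhere in this box is therefore at most
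\[
\sum_{j=0}^dO\big(s^{d-j}\cdot s^{-(d+1-j)}\big)=O(1/s).
\]
This event shares variables with the corresponding events for at most $3^d$ boxes. As $s$ is large, the claim follows from the Local Lemma.

Now consider the ball of radius $R$ around $x$. On it, $\lfloor\theta_i\rfloor$ takes at most two values, and only one if $i\notin J'(x)$. On $[x_i-R,x_i+R]$, the function $z$ is at most $2$-to-$1$, and it is injective if $i\notin J(x)$. Since $f_i(y)=z(y_i)+\lfloor\theta_i(y)\rfloor$ for $i\leq d$, a fiber of $f$ has at most $2^{|J(x)|+|J'(x)|}$ points in this ball. Thus,
\begin{equation}\label{eq:local}
\text{every fiber of $f$ has at most $2^d$ points in each ball of radius $R$.}
\end{equation}

\smallskip\noindent\emph{Step 3: two more coordinates.}
Apply Lemma~\ref{lemma:thin} to $f$ and $N_1$ to obtain a function $\ell_1$. A ball of radius $R(d,N_1)$ meets at most $2^d$ cells, so $(f,\ell_1)$ is at most $(d+1)4^d$-to-$1$ by Step 1. Apply Lemma~\ref{lemma:thin} again, now to $(f,\ell_1)$, to obtain $\ell_2$. Let
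\[
\Sigma:=(f,\ell_1,\ell_2)\colon\ \Z^d\to\Z^{d+3}.
\]
Each fiber of $\Sigma$ is covered by $d+1$ balls of radius $R$, so by \eqref{eq:local} it has at most $(d+1)2^d$ points. The map $\Sigma$ is $1$-Lipschitz and stays within bounded distance of $x\mapsto(\frac{\epsilon p}{2}g(x/p),0,0)$. By \eqref{eq:snow}, $\|\Sigma(x)-\Sigma(y)\|=O(\|x-y\|^\alpha)$ on $\Z^d$. Hence $\Sigma$ is a $(d+3,(d+1)2^d)$-folding. \qed

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

\subsection{Lipschitz functions of nearly maximal entropy}

Let $T:=\{-1,0,1\}$ and let $u$ be a uniformly random point of $T^d$. In this section $H$ denotes Shannon entropy with logarithms to base $3$, so a $T$-valued random variable has entropy at most $1$.

The next lemma is a stability statement in the style of Friedgut, Kalai, and Naor \cite{FKN}. Its spectral part follows the approach of Alon, Dinur, Friedgut, and Sudakov to independent sets in graph powers \cite{ADFS}.

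\begin{lemma}\label{lemma:stable}
There is an absolute constant $0<\zeta<1$ such that the following holds for all $d$. If $f\colon T^d\to T$ is $1$-Lipschitz and $H(f(u))\geq1-\zeta$, then $\P[f(u)\neq su_i]\leq0.01$ for some $i\leq d$ and $s\in\{\pm1\}$.
\end{lemma}

\begin{proof}
Here $o(1)$ denotes a quantity that tends to $0$ with $\zeta$, uniformly in $d$ and $f$. The entropy assumption implies that $f$ takes each value with probability $1/3+o(1)$. The symmetric stochastic matrix
\[
P_1:=\frac12\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix},
\]
indexed by $T$, has eigenfunctions $1$, $t$, $t^2-2/3$, with eigenvalues $1$, $1/2$, $-1/2$. Let $P:=P_1^{\otimes d}$ act on $L^2(T^d)$. Its $1$-eigenspace consists of the constants, its $(1/2)$-eigenspace is spanned by $u_1$, \ldots, $u_d$, and all its other eigenvalues lie in $[-1/2,1/4]$.

If $P(v,w)>0$, then $\|v-w\|\leq1$, and hence $f(v)f(w)\geq0$. Therefore,
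\[
\langle f,Pf\rangle=\langle|f|,P|f|\rangle\geq(\E|f|)^2-\tfrac12\mathrm{Var}\,|f|=\tfrac13+o(1).
\]
On the other hand, if $\ell=\sum_ib_iu_i$ is the orthogonal projection of $f$ onto the $(1/2)$-eigenspace, then
\[
\langle f,Pf\rangle\leq(\E f)^2+\tfrac12\|f\|_2^2-\tfrac14\|f-\ell\|_2^2=\tfrac13+o(1)-\tfrac14\|f-\ell\|_2^2.
\]
Thus $\|f-\ell\|_2=o(1)$, and so $\sum_ib_i^2=1+o(1)$. Since $f$ is integer-valued,
\[
1-o(1)=\big|\E\cos(2\pi\ell)\big|=\prod_i\big|1-\tfrac43\sin^2(\pi b_i)\big|\leq\exp\Big(-\sum_i\dist(b_i,\Z)^2\Big).
\]
Hence $(b_i)$ is at Euclidean distance $o(1)$ from an integer vector. For small $\zeta$, that vector must be $se_i$ for some $i$ and $s\in\{\pm1\}$, where $e_i$ is a standard basis vector. Then $\P[f(u)\neq su_i]\leq\|f-su_i\|_2^2=o(1)$.
\end{proof}

\subsection{Embeddings with few extra dimensions}

Set $\gamma:=\zeta/100$.

\begin{lemma}\label{lemma:drift}
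Let $n\leq(1+\gamma)d$, let $F=(F_1,\ldots,F_n)$ be an embedding of $\gr{d}$ into $\gr{n}$, and let $S:=F_1+\cdots+F_n$. Then every $z\in\Z^d$ has a neighbor $z'$ with $S(z')\geq S(z)+1$.
\end{lemma}

\begin{proof}
Given $z$, put $f_k(u):=F_k(z+u)-F_k(z)\in T$. Say that $k$ is \emph{straight at $z$} if $f_k$ satisfies the conclusion of Lemma~\ref{lemma:stable}. In that case fix a suitable pair $(i,s)$, and call $i$ the \emph{direction} and $s$ the \emph{sign} of $k$ at $z$. As $F$ is injective,
\[
d=H(f_1(u),\ldots,f_n(u))\leq\sum_kH(f_k(u)).
\]
Each term is at most $1$, and it is less than $1-\zeta$ unless $k$ is straight. So at every point $z$, at most $(n-d)/\zeta\leq0.01d$ indices fail to be straight.

Fix $z$, and let $D$ be the set of directions of the indices that are straight at $z$. If $k$ is straight, Fano's inequality gives $H(f_k(u)\mid(u_i)_{i\in D})\leq0.06$. Hence $d\leq|D|+0.01d+0.06n$, and so $|D|\geq0.9d$. For each $i\in D$, choose an index $k(i)$ with direction $i$, and let $s_i$ be its sign. These indices are distinct. Define
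\[
z':=z+\sum_{i\in D}s_ie_i.
\]

We claim that if $k=k(i)$ is also straight at $z'$, then $F_k(z')\geq F_k(z)+1$. Let $\tilde u$ be obtained from $u$ by replacing its $i$-th coordinate with $s_i$. Then $\|(z+\tilde u)-(z'+u)\|\leq1$. Since $\tilde u$ is uniform on one third of $T^d$, straightness at $z$ gives
\[
\P\big[F_k(z+\tilde u)=F_k(z)+1\big]\geq0.97,
\]
while straightness at $z'$ gives
\[
\P\big[F_k(z'+u)=F_k(z')-1\big]\geq\tfrac13-0.01.
\]
Both events hold for some $u$, and the claim follows because $F_k$ is $1$-Lipschitz.

Thus at least $0.89d$ coordinates of $F$ increase on passing from $z$ to $z'$. At most $0.12d$ coordinates remain, and each of them decreases by at most $1$. Hence $S(z')>S(z)$.
\end{proof}

\subsection{Grids without a direction}

Choose $\omega\in\R^d$ so that $1$, $\omega_1$, \ldots, $\omega_d$ are rationally independent. Let $X$ be the set of all $\theta\in\R/\Z$ such that $2\theta\neq k\cdot\omega\pmod1$ for every $k\in\Z^d$. This set is co-countable, and it is invariant under negation and under the rotations $\theta\mapsto\theta+k\cdot\omega$.

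The vertices of $G_d$ are the pairs $[\theta]:=\{\theta,-\theta\}$ with $\theta\in X$. We join $[\theta]$ to $[\theta+k\cdot\omega]$ whenever $\|k\|=1$. This is a Borel graph. By the choice of $X$, the map $k\mapsto[\theta+k\cdot\omega]$ is an isomorphism from $\gr{d}$ onto the component of $[\theta]$. Since $\gr{d}$ contains a clique of size $2^d$ and $\gr{d-1}$ does not, $\emb(G_d)=d$.

Suppose that $f$ is a Borel embedding of $G_d$ into a Borel $\gr{n}$-graph with $n\leq(1+\gamma)d$. For $\theta\in X$, define $F_\theta\colon\Z^d\to\Z^n$ by
\[
f([\theta+k\cdot\omega])=F_\theta(k)+f([\theta]).
\]
Each $F_\theta$ is an embedding of $\gr{d}$ into $\gr{n}$ with $F_\theta(0)=0$. Let $S_\theta$ be the sum of its coordinates. Then $S_\theta$ is $n$-Lipschitz, and
\[
S_\theta(k+k')=S_\theta(k)+S_{\theta+k\cdot\omega}(k'),\qquad S_{-\theta}(-k)=S_\theta(k).
\]
The function $k\mapsto\int S_\theta(k)\,d\theta$ is therefore both additive and even, so it is identically zero. For $k\neq0$, the rotation by $k\cdot\omega$ is ergodic. By Birkhoff's theorem, there is $\theta\in X$ such that $S_\theta(tk)=o(t)$ as $t\to\infty$, for every $k\in\Z^d$.

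Let $t$ be a large integer. Every $x\in\Z^d$ with $\|x\|\leq(n+1)t$ is within distance $t$ of a point $tk$ with $\|k\|\leq n+1$, and hence $S_\theta(x)\leq nt+o(t)$. But starting from $0$ and applying Lemma~\ref{lemma:drift} $(n+1)t$ times, we reach such a point $x$ with $S_\theta(x)\geq(n+1)t$. This contradiction proves Theorem~\ref{theo:lower}. \qed

\section{Further remarks}\label{sec:remarks}

The embeddings constructed for Theorem~\ref{theo:upper} send distinct components of $G$ to distinct components of the target. We make no claim about how much they shrink finite distances, so our results do not replace the distance estimate in \cite[Theorem 1.10]{BY2}. The proof of Theorem~\ref{theo:lower} uses only the Lebesgue measurability of the functions $\theta\mapsto F_\theta(k)$, so it also excludes measurable embeddings.

Let $b(d)$ be the largest value of $\embB(G)$ over all Borel graphs with $\emb(G)=d$. We have shown that
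\[
(1+\gamma)d\,<\,b(d)\,\leq\,3d+O(\log d).
\]
Since $b(1)\geq2$, the best constant in Theorem~\ref{theo:BY} lies between $2$ and $5$. We do not know whether $b(d)\leq2d$ for all $d$, or whether $b(d)/d$ converges. By \eqref{eq:general}, any $(m,N)$-folding of $\Z^d$ with a smaller value of $2m+\log_2N$ would improve the upper bound, and finding one is a problem about the single graph $\gr{d}$.

\end{document}
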